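\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lp}{\mathcal L}
\newcommand{\Sc}{\mathbf S}
\newcommand{\eps}{\varepsilon}

\title{Extremes of Multi-type Branching Random Walks:\\ Every Finite Mean Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the extremes of a branching random walk with finitely many types and regularly varying displacements, assuming of the branching only that the mean matrix is finite. The matrix may be reducible or periodic, the Kesten--Stigum condition may fail, and the displacements may depend on the offspring numbers. We find the deterministic scale of the extremes and all limit points of the extremal process; they are Cox cluster processes. For an aperiodic matrix and proportional heavy tails, the whole sequence converges to a randomly scaled scale-decorated Poisson point process if the dominant classes of types are totally ordered. If they are not, there are offspring laws with the same mean matrix for which no deterministic scaling gives a limit. The main tool is a Seneta--Heyde theorem for reducible Galton--Watson processes.
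\end{abstract}

\section{Introduction}

In a supercritical branching random walk with regularly varying steps, a particle reaches an extreme position through one large step. Durrett \cite{Du} made this precise for the rightmost particle. Bhattacharya, Hazra and Roy found the limit of the extremal point process, for independent steps in \cite{BHR1} and for dependent siblings in \cite{BHR2}. Later work covers random environments \cite{BP}, branching L\'evy processes \cite{RSZ} and, with a random scale, infinite progeny mean \cite{RHRS}.

The multi-type theorem is due to Bhattacharya, Maulik, Palmowski and Roy \cite[Theorem 3.3]{BMPR}. They assume that every particle has a child of every type, that the offspring numbers satisfy the Kesten--Stigum ($L\log L$) condition and are independent of the displacements, and that one type has a tail heavier than the others by a power of $x$. Kowalski \cite{Ko} studied the maximum in the Kesten--Stigum framework, allowing leaves and reducible mean matrices. Reducibility is a real change of regime: for light tails it can alter even the speed \cite{Bi}.

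In this article we keep only the finiteness of the mean matrix. The obstacle is that the size of the population must be known up to a factor $1+o(1)$. For primitive matrices a norming without the $L\log L$ condition is given by the theorems of Seneta, Heyde and Hoppe \cite{Se,He,Ho}. For reducible matrices, Kesten and Stigum \cite{KS} found the norming under that condition. We know of no general result when both restrictions are dropped. We prove the following.
\begin{itemize}
\item For every finite mean matrix, an explicit deterministic recursion gives the almost sure order of growth of each exponentially growing type (Theorem \ref{thm:growth}).
\item On the resulting scale the extremal process is tight, and we identify all its limit points (Theorem \ref{thm:main}). Siblings may be arbitrarily dependent, several tail indices may compete, and no power gap between tails is needed.
\item One would expect the whole sequence to converge once periodicity and oscillating ratios of tails are excluded. This is false, and we determine the mean matrices for which it is true for all offspring laws (Theorem \ref{thm:order}). They include the primitive ones, so the theorem of \cite{BMPR} holds without the $L\log L$ condition.
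\item We give a necessary and sufficient condition for the Kesten--Stigum scale to be of the correct order (Theorem \ref{thm:KS}). For reducible matrices it can be strictly weaker than $L\log L$.
\end{itemize}

Three ideas are borrowed. Cutting the tree a fixed number of generations before the end comes from \cite{BHR1,BHR2,BMPR}. Describing Seneta's constants through truncated means is classical for one type; see \cite{AH}. Our treatment of primitive matrix products follows the Levinson and Hartman--Wintner method for difference equations; see \cite{BL}.

Section \ref{sec:back} fixes terminology, and Section \ref{sec:frame} gives the model and the results. Section \ref{sec:sketch} reduces the main theorem to five lemmas. All proofs are in Section \ref{sec:proofs}.

\section{Background}\label{sec:back}

\subsection{Regular Variation of Point Processes}

Write $[Q]=\{1,\dots,Q\}$. We use Radon point measures on $([-\infty,\infty]\setminus\{0\})\times[Q]$ with the vague topology; atoms located at $0$ are ignored. Let $C_c^+$ be the set of nonnegative continuous functions with compact support on this space, extended by $0$ at $x=0$. The map $\Sc_t$ multiplies all locations by $t$, and $\|\mu\|$ is the largest modulus of a location of $\mu$.

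\begin{defn}[cf.\ \cite{HL,BHR2}]
A point process $\Lp$ is \emph{regularly varying} with index $\alpha>0$ and limit $\Lambda$ if $\bar F(x)=\prob(\|\Lp\|>x)$ is regularly varying with index $-\alpha$ and
\[
\E\,h(\Sc_{1/x}\Lp)/\bar F(x)\to\int h\,d\Lambda\qquad(x\to\infty)
\]
for all bounded continuous $h$ that vanish on $\{\|\mu\|<\eps\}$ for some $\eps>0$.
\end{defn}

Then $\Lambda(\|\mu\|>t)=t^{-\alpha}$ and $\Lambda$ is homogeneous. So $\Lambda$ is the distribution of $\Sc_t\Theta$, where $t$ runs according to the measure $m_\alpha$ with $m_\alpha(t,\infty)=t^{-\alpha}$, and $\Theta$ is a random point measure with $\|\Theta\|=1$.

A \emph{randomly scaled scale-decorated Poisson point process} (SScDPPP) has the form $\Sc_U\sum_i\Sc_{t_i}\mathcal P_i$. Here $\{t_i\}$ is a Poisson process on $(0,\infty)$, the $\mathcal P_i$ are i.i.d.\ point processes, $U>0$ is a random variable, and the three are independent.

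\subsection{Classes of a Nonnegative Matrix}

Let $M$ be a nonnegative $Q\times Q$ matrix. Let $d\ge1$ be the least integer such that each irreducible diagonal block of $M^d$ is primitive or is the $1\times1$ zero matrix. We call $M$ \emph{aperiodic} if $d=1$. Say that $p$ \emph{leads to} $q$ if $M^{jd}(p,q)>0$ for some $j\ge0$. A \emph{class} is a maximal set of types leading to one another. Its \emph{root} is the spectral radius of its block in $M^d$, and it is \emph{supercritical} if the root exceeds $1$. A \emph{parent} of a class $C$ is a type $p\notin C$ with $M^d(p,q)>0$ for some $q\in C$.

Vectors are rows, $|x|$ is the $\ell^1$ norm, and a superscript $C$ denotes restriction to $C$. Inequalities between vectors or matrices are entrywise. The constants $\kappa<\infty$ and $\lambda>1$ and the finite random variable $U$ may change from line to line, but do not depend on time indices.

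\section{Framework}\label{sec:frame}

\subsection{Model}

The walk starts from finitely many particles at the origin. The displacements and types of the children of a type $p$ particle are the atoms of a finite point process $\Lp_p$ on $\R\times[Q]$, and different particles reproduce independently. A particle $v$ has generation $|v|$, type $\sigma_v$, displacement $X_v$ and position $S_v$, the sum of the displacements along its ancestral line. Let $\xi_{pq}=\Lp_p(\R\times\{q\})$, and let $Z_n(q)$ count the particles of type $q$ in generation $n$. The $\sigma$-field $\F_n$ describes generations $0,\dots,n$. Under $\prob_q$ the walk starts from one particle of type $q$.

\begin{ass}[Branching]\label{ass:B}
$M(p,q)=\E\,\xi_{pq}<\infty$ for all $p,q$.
\end{ass}

Some classes may die out while others survive. Let $\mathcal A$ be the random set of types that are led to by a supercritical class occupied at infinitely many of the times $0,d,2d,\dots$. On $\{\mathcal A=\emptyset\}$ the population is polynomially bounded, as the proof of Lemma \ref{lem:rates} shows. We fix a nonempty set $A$ for which
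\[
\Omega_A=\{\mathcal A=A\}
\]
has positive probability. If $M$ is primitive and supercritical, then $A=[Q]$ and $\Omega_A$ is the survival event. Let $A_n$ be the support of $\mathbf 1_AM^n$, so that $A_{n+d}=A_n$ and $A_0=A$. A type is \emph{active} if it lies in some $A_n$. When $d=1$ and $q\in A$, let $\rho_q>1$ be the largest root of a class in $A$ leading to $q$.

For a vector $x\ge0$ let $M[x]$ be the matrix with entries $\E[\xi_{pq}\wedge x(p)]$. Define the \emph{norming sequence} by
\begin{equation}\label{eq:c}
c_0=a\mathbf 1_A,\qquad c_{n+1}=c_nM[c_n].
\end{equation}
The constant $a$ is chosen as follows. Take $t\ge1$ so large that the supercritical classes remain supercritical for $M[t\mathbf 1]$. There are $\delta>0$ and $\lambda>1$ with $\mathbf 1_AM[t\mathbf 1]^n\ge\delta\lambda^n$ on $A_n$ for all $n$. Fix $a\ge t/\delta$. By induction $c_n\ge a\mathbf 1_AM[t\mathbf 1]^n$. Hence $c_n$ has support $A_n$, and $c_n\ge t\lambda^n$ there. Put
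\[
T_n(p)=\sum_{k<n}c_k(p),\qquad \bar F_p(x)=\prob(\|\Lp_p\|>x).
\]

\begin{ass}[Displacements]\label{ass:D}
There is a nonempty set $H$ of active types such that, with
\[
b_n=\inf\Big\{x\ge1:\sum_{p\in H}T_n(p)\bar F_p(x)\le1\Big\},
\]
the following hold.
\begin{enumerate}
\item[(D1)] For $p\in H$, $\Lp_p$ is regularly varying with index $\alpha_p$ and limit $\Lambda_p$.
\item[(D2)] For active $p\notin H$, $T_n(p)\bar F_p(\eps b_n)\to0$ for every $\eps>0$.
\item[(D3)] For inactive $p$, $(\log x)^k\bar F_p(x)\to0$ for every $k$.
\end{enumerate}
\end{ass}

If all the $\Lp_p$ are regularly varying, with any indices, these assumptions hold with $H$ the set of active types. If $M$ is primitive, (D2) holds as soon as $\bar F_p=o(\sum_{q\in H}\bar F_q)$. We study
\[
N_n=\sum_{|v|=n}\delta_{(S_v/b_n,\,\sigma_v)},\qquad R_n=\max_{|v|=n}S_v .
\]

\subsection{Results}

Assumptions \ref{ass:B} are in force throughout. The first result concerns the tree alone.

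\begin{thm}\label{thm:growth}
There are a nonempty deterministic family $\mathcal S$ of supercritical classes in $A$, deterministic probability vectors $\pi_n(q,\cdot)$ on $\mathcal S$, and random variables $W_C$, $C\in\mathcal S$, such that almost surely on $\Omega_A$ we have $0<W_C<\infty$ and
\[
\max_{q\in A_n}\Big|\frac{Z_n(q)}{c_n(q)}-\sum_{C\in\mathcal S}\pi_n(q,C)W_C\Big|\to0 .
\]
\end{thm}

We now describe the limit processes. Let $V_{p,m}\ge0$, for $p\in H$ and $m\ge0$, be random variables with a finite sum. Given the branching random walk and these variables, take for each $(p,m)$ an independent Poisson process of point measures with intensity $V_{p,m}\Lambda_p$. Replace each atom $(x,q)$ of each of these measures by $\sum_s Z_m(s)\delta_{(x,s)}$, using an independent copy of $Z_m$ under $\prob_q$. Let $N_*$ be the superposition. Its conditional Laplace functional at $f\in C_c^+$ is
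\begin{equation}\label{eq:laplace}
\exp\Big\{-\sum_{m\ge0}\sum_{p\in H}V_{p,m}\,\psi_p(f_m)\Big\},
\end{equation}
where
\[
\psi_p(g)=\int(1-e^{-\mu(g)})\Lambda_p(d\mu),\qquad
f_m(x,q)=-\log\E_q\,e^{-\sum_sZ_m(s)f(x,s)} .
\]
Note that $f_m\in C_c^+$. We say that $N_n\to N_*$ \emph{stably on $\Omega_A$} if $\E[Ye^{-N_n(f)}]\to\E[Ye^{-N_*(f)}]$ for all $f\in C_c^+$ and all bounded $\F_\infty$-measurable $Y$ vanishing off $\Omega_A$. This implies weak convergence under $\prob(\cdot\mid\Omega_A)$.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{ass:D} hold.
\begin{enumerate}
\item[(i)] Every sequence of integers tending to infinity has a deterministic subsequence along which, almost surely on $\Omega_A$,
\begin{equation}\label{eq:V}
Z_{n-1-m}(p)\bar F_p(b_n)\to V_{p,m}\qquad(p\in H,\ m\ge0).
\end{equation}
Here $V_{p,m}=\sum_{C\in\mathcal S}\gamma(C,p,m)W_C$ for deterministic $\gamma(C,p,m)\ge0$ with total sum $1$.
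\item[(ii)] Along any sequence satisfying \eqref{eq:V}, $N_n\to N_*$ stably on $\Omega_A$.
\item[(iii)] Suppose instead that Assumptions \ref{ass:D} hold for the walk with steps $X_v^+$, and define $\bar F_p,\Lambda_p,b_n$ from that walk. If
\begin{equation}\label{eq:left}
\E\,\Lp_p\big((-\infty,-x)\times[Q]\big)=o(1/\log x)\quad\text{for all active }p,
\end{equation}
then (i) and (ii) hold for the restriction of $N_n$ to $(0,\infty]\times[Q]$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:left} is the left-tail condition of \cite{Du,Ko}. The limit $N_*$ is almost surely nonzero if $d=1$, or if each type has children with positive probability. In the remaining periodic cases all large steps may lead to lines that are extinct at time $n$.

\begin{cor}\label{cor:max}
In the setting of (ii) or (iii), along any sequence satisfying \eqref{eq:V} and for $x>0$,
\[
\prob(R_n\le b_nx\mid\Omega_A)\to\E\Big[\exp\Big\{-\sum_{p\in H}x^{-\alpha_p}\sum_{m\ge0}\beta_{p,m}V_{p,m}\Big\}\,\Big|\,\Omega_A\Big],
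\]
where $\beta_{p,m}=\int\big(1-\prod_{(y,q)\in\mu,\,y>1}\prob_q(Z_m=0)\big)\Lambda_p(d\mu)$. If $d=1$, then
\[
V_{p,m}=\rho_p^{-m}V_{p,0},\qquad \frac{\log b_n}{n}\to\max_{p\in H}\frac{\log\rho_p}{\alpha_p},
\]
and $V_{p,0}=0$ unless $p$ attains this maximum.
\end{cor}

Subsequences are clearly needed if $M$ is periodic or if ratios of tails oscillate. The next theorem shows that there is one further obstruction. For $d=1$, put $\rho=\max_{p\in H}\rho_p$, and call a class \emph{dominant} if it lies in $A$, has root $\rho$ and leads to $H$.

\begin{thm}\label{thm:order}
Let $M$ be aperiodic.
\begin{enumerate}
\item[(a)] Suppose that Assumptions \ref{ass:D} hold, that the tails $\bar F_p$, $p\in H$, are asymptotically proportional with index $-\alpha$, and that the dominant classes are totally ordered by ``leads to''. Then \eqref{eq:V} holds along the whole sequence, with $V_{p,m}=\gamma_p\rho^{-m-1}W$ for constants $\gamma_p\ge0$ and a random $W\in(0,\infty)$. The limit $N_*$ is an SScDPPP with intensity $m_\alpha$ and random scale $W^{1/\alpha}$.
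\item[(b)] Let $H'$ be a set of types whose rows in $M$ are nonzero, and let $\rho>1$ be the largest root of a class leading to $H'$. Suppose that two classes $C,C'$ of root $\rho$ lead to $H'$ and that neither leads to the other. Let $A$ be the set of types they lead to. Give i.i.d.\ Pareto displacements to the children of types in $H'$, and zero displacement to all others. Then there are offspring laws with mean matrix $M$ such that, starting from one particle in $C$ and one in $C'$, we have $\prob(\Omega_A)>0$ and the following holds. For no deterministic $a_n>0$ does $R_n/a_n$ converge in law under $\prob(\cdot\mid\Omega_A)$ to a finite limit other than the constant $0$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:source}
Part (a) contains \cite[Theorem 3.3]{BMPR}. There $M$ is primitive, and the type $q$ children receive the first $\xi_{pq}$ terms of a sequence $(X_i^{(q)})$ that has identical marginals and is independent of the offspring numbers. Thus
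\[
\prob\Big(\max_{i\le\xi_{pq}}|X_i^{(q)}|>x\ \Big|\ \xi_{pq}\Big)\le\xi_{pq}\,\prob(|X_1^{(q)}|>x).
\]
So children of types $q\ne Q$ do not affect the tail of $\Lp_p$. Dominated convergence over $\xi_{pQ}$ transfers the regular variation of $(X_i^{(Q)})$ to $\Lp_p$, with $\bar F_p$ asymptotically proportional to the tail of $|X_1^{(Q)}|$. Take $H=[Q]$.
\end{remark}

Finally we compare $c_n$ with the growth of the mean. Let $d=1$ and $q\in A$. A \emph{chain} is a sequence $C_1,\dots,C_j$ of distinct classes in $A$ of root $\rho_q$, each leading to the next and the last leading to $q$. Let $h_q$ be the greatest length of a chain. Put
\[
\eps_C(x)=\max_{p,p'\in C}\E(\xi_{pp'}-x)^+,\qquad
\chi_q(x)=\min\ \max_{2\le i\le h_q}\eps_{C_i}(x).
\]
The minimum is over the chains of length $h_q$ with $\E[\xi_{pp'}\log^+\xi_{pp'}]<\infty$ for all $p,p'\in C_1$. We set $\min\emptyset=\infty$ and $\max\emptyset=0$.

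\begin{thm}\label{thm:KS}
If $\chi_q(x)=O(1/\log x)$, then almost surely on $\Omega_A$ the ratio $Z_n(q)/(n^{h_q-1}\rho_q^n)$ is eventually bounded away from $0$ and $\infty$. Otherwise its lower limit is $0$ almost surely on $\Omega_A$.
\end{thm}

So the $L\log L$ condition is needed only in the first class of a longest chain. If it holds for all types, the ratio converges; this is the case treated in \cite{KS}. Theorem \ref{thm:main} then gives the extremal process along the whole sequence, for any aperiodic $M$, whenever the numbers $n^{h_p-1}\rho_p^n\bar F_p(b_n)$ converge for $p\in H$.

\begin{example}
The mean matrix and the displacement tails do not determine which type wins. Take $M=2I$ with two types, both surviving. Let $\xi_{22}=2$, $\E(\xi_{11}-x)^+\sim\beta/\log x$, $\bar F_1(x)\sim x^{-\alpha}\log x$ and $\bar F_2(x)\sim x^{-\alpha}$. By \eqref{eq:c}, $c_n(1)=2^nn^{-\beta/(2\log2)+o(1)}$. The heavier tail wins ($V_{2,m}=0$) if $\beta<2\log2$, and loses ($V_{1,m}=0$) if $\beta>2\log 2$.
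\end{example}

\section{Sketch of the Proof of Theorem \ref{thm:main}}\label{sec:sketch}

We first find the exponential rates of growth.

\begin{lemma}\label{lem:rates}
Almost surely on $\Omega_A$, $\sum_{q\notin A_n}Z_n(q)=O(n^\kappa)$, and for $q\in A_i$ the ratio $Z_{n+d}(q)/Z_n(q)$ converges along $n\equiv i\pmod d$ to a limit in $(1,\infty)$. So does $c_{n+d}(q)/c_n(q)$. If $d=1$, both limits equal $\rho_q$.
\end{lemma}

The vector $Z_n$ is obtained by multiplying empirical mean matrices. These differ from truncated mean matrices by errors whose series converges, though perhaps not absolutely. Call a sequence of matrices or vectors $E_n$ \emph{small} if $\sum E_n$ converges and $\sum\|E_n\|^2<\infty$. A sequence $B_n$ has \emph{bounded variation} if $\sum\|B_{n+1}-B_n\|<\infty$. Small errors do not affect long products, even reducible ones.

\begin{lemma}\label{lem:products}
Let $B_n,\tilde B_n$ be nonnegative $A_n\times A_{n+1}$ matrices that, for large $n$, are positive exactly where $M$ is. Suppose that along each residue class modulo $d$, the sequence $B_n$ has bounded variation and converges to the corresponding block of $M$, and $\tilde B_n-B_n$ is small. Then, entrywise and uniformly in $n\ge k$,
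\[
\tilde B_k\cdots\tilde B_{n-1}=(1+o(1))\,B_k\cdots B_{n-1}\qquad(k\to\infty).
\]
\end{lemma}

These two lemmas and the monotonicity of $x\mapsto xM[x]$ yield Theorem \ref{thm:growth}, and with it part (i) of Theorem \ref{thm:main}. For part (ii) we cut the tree at generation $n-K$. Let $X_k^*=\max_{|u|=k+1}|X_u|$, with $X_k^*=0$ if that generation is empty.

\begin{lemma}\label{lem:early}
For every $\eta>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\prob\Big(\Omega_A,\ \sum_{k<n-K}X_k^*>\eta b_n\Big)=0 .
\]
\end{lemma}

Call $u$ \emph{late} if $n-K<|u|\le n$, and \emph{$\eps$-large} if it is late and $|X_u|>\eps b_n$. Write $u\preceq v$ if $u$ is $v$ or an ancestor of $v$, and set
\[
N_{n,K}=\sum_{|v|=n}\ \sum_{\text{late }u\preceq v}\delta_{(X_u/b_n,\,\sigma_v)} .
\]

\begin{lemma}\label{lem:late}
Fix $K$ and $\eps$, and let $n\to\infty$ along a sequence satisfying \eqref{eq:V}. On $\Omega_A$ the number of $\eps$-large particles is tight, and with probability tending to one none of them is a strict ancestor of another. Moreover, $N_{n,K}$ converges stably on $\Omega_A$ to the part of $N_*$ with $m<K$.
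\end{lemma}

For part (iii) we need to know that negative steps are harmless on most ancestral lines. Write $S_v^\pm$ for the sum of the $X_u^\pm$ along the line of $v$.

\begin{lemma}\label{lem:left}
Assume \eqref{eq:left} and let $\theta>1$. Then, in probability on $\Omega_A$,
\[
\max_{q\in A_n}\frac{\#\{v:|v|=n,\ \sigma_v=q,\ S_v^->\theta^n\}}{c_n(q)}\to0 .
\]
\end{lemma}

\section{The Proofs}\label{sec:proofs}

\subsection{Rates of Growth}

\begin{lemma}\label{lem:ratio}
Let $B$ be primitive or the $1\times1$ zero matrix, with spectral radius $r$. Let $x_{n+1}=x_nB_n+y_n$, where all terms are nonnegative and $B_n\to B$.
\begin{enumerate}
\item[(a)] If $r>0$, $x_n\ne0$ for large $n$ and $|y_n|=o(|x_n|)$, then $x_n/|x_n|$ tends to the left Perron vector of $B$, and $x_{n+1}(q)/x_n(q)\to r$.
\item[(b)] Suppose that $y_n\neq0$ for large $n$ and $|y_{n+1}-sy_n|=o(|y_n|)$ for some $s>0$. If $s\le r$, then (a) applies. If $s>r$, then $x_n=y_n(sI-B)^{-1}+o(|y_n|)$ and $x_{n+1}(q)/x_n(q)\to s$.
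\end{enumerate}
In all these cases $x_n(q)\asymp|x_n|$ for every $q$.
\end{lemma}

\begin{proof}
(a) For fixed $j$ we have $x_{n+j}=x_nB^j+o(|x_n|)$. Also $r^{-j}B^j$ converges to the positive rank one Perron projection. Let $n\to\infty$ and then $j\to\infty$.

(b) For fixed $j$, the contribution of $y_{n-1-j}$ to $x_n$ is $s^{-j-1}y_nB^j+o(|y_n|)$. If $s\le r$, summing over $j$ gives $|x_n|/|y_n|\to\infty$. Suppose $s>r$, and choose $\eps$ with $r+\eps<s-\eps$. For indices beyond some $n_0$, products of $j$ consecutive $B_i$ have norm $O((r+\eps)^j)$, and $|y_{n-j}|=O((s-\eps)^{-j}|y_n|)$. So the contribution of $x_{n_0}$ is $o(|y_n|)$, and dominated convergence gives the formula. The remaining claims follow because $(sI-B)^{-1}$ has positive entries.
\end{proof}

Let $\hat M_n(p,q)$ be the average number of type $q$ children of the type $p$ particles in generation $n$, taken to be $0$ if $Z_n(p)=0$. Thus $Z_{n+1}=Z_n\hat M_n$. Put
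\[
g(z)=z^{-1}\sum_{p,q}\E(\xi_{pq}\wedge z)^2,\qquad g(0)=0 .
\]
Then $z\,\prob(\xi_{pq}>z)\le g(z)$, the function $g(z)/z$ decreases, and $zg(z)$ increases. Call $(z_n)$ \emph{lacunary} if $z_{n+L}\ge2z_n>0$ for some $L$ and all large $n$.

\begin{lemma}\label{lem:noise}
If $(z_n)$ is lacunary, then $\sum g(z_n)<\infty$. For any deterministic set $J$ of times, almost surely on $\{\sum_{n\in J}g(Z_n(p))<\infty\}$, row $p$ of $\hat M_n-M[Z_n]$ is small along $J$.
\end{lemma}

\begin{proof}
A tail of $(z_n)$ splits into $L$ sequences that at least double at each step. Along each, $\sum\min(z_n,\xi^2/z_n)\le4\xi$ for every $\xi\ge0$. Taking expectations gives the first claim.

For the second, truncate the offspring numbers of the type $p$ particles in generation $n$ at $Z_n(p)$. Given $\F_n$, this changes $\hat M_n(p,q)$ with probability at most $g(Z_n(p))$. After the truncation, $\hat M_n(p,q)-M[Z_n](p,q)$ is a martingale difference with conditional variance at most $g(Z_n(p))$. On the stated event, the conditional Borel--Cantelli lemma shows that the truncation has an effect only finitely often. A series of martingale differences and the series of their squares both converge where the conditional variances are summable.
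\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rates}]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:crude}
\hat M_n(p,q)\le n^2\quad\text{for all large }n.
\end{equation}
First let $d=1$. We treat the classes in an order compatible with ``leads to''. Let $C$ have block $B$ and root $r$, and assume the result for earlier classes. Write $x_n=Z_n^C$ and $x_{n+1}=x_n\hat M_n^C+y_n$, where $y_n$ counts the children in $C$ of particles outside $C$. By the induction hypothesis, \eqref{eq:crude} and Lemma \ref{lem:noise},
\[
y_n=\sum_{p\in A,\ p\text{ parent of }C}Z_n(p)\big(M(p,\cdot)^C+o(1)\big)+O(n^\kappa).
\]
So $y_n=O(n^\kappa)$ if $C$ has no parent in $A$. Otherwise $y_n$ satisfies the hypothesis of Lemma \ref{lem:ratio}(b), with $s>1$ the largest $\rho_p$ among those parents.

Let $\G$ be generated by $Z_0$ and the reproduction of all particles whose type lies outside $C$ and leads to $C$. The ancestors of such a particle are of the same kind. Hence $(y_n)$ is $\G$-measurable and
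\begin{equation}\label{eq:condmean}
\E[x_n\mid\G]=x_0B^n+\sum_{j<n}y_jB^{n-1-j}.
\end{equation}

\emph{Case 1: $C\cap A=\emptyset$.} If $r>1$, then $C$ is eventually empty, by the definition of $\mathcal A$. If $r\le1$, then \eqref{eq:condmean} is polynomially bounded. So is $x_n$, by Markov's inequality and Borel--Cantelli.

\emph{Case 2: $C\subset A$ and $r>1$.} Then $C$ is occupied infinitely often, either by the definition of $\mathcal A$ or because it has a parent in $A$. Truncate the offspring numbers at a constant that keeps $C$ supercritical. A primitive supercritical process with bounded offspring, divided by the $n$th power of its root, converges almost surely to a vector that is strictly positive with positive probability \cite[Chapter II]{Ha}. So whenever $C$ is occupied, the conditional probability that all $Z_n(p)$, $p\in C$, grow at least exponentially is bounded below. By L\'evy's zero--one law they do so almost surely.

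Choose $L$ with $B^L(p,p)>2$. The exponential bound for the lower tail of a sum of i.i.d.\ nonnegative variables gives $\prob(Z_{n+L}(p)<2Z_n(p)\mid\F_n)\le e^{-Z_n(p)/\kappa}$. Hence $Z_n(p)$ is lacunary. By Lemma \ref{lem:noise}, $\hat M_n^C\to B$, and Lemma \ref{lem:ratio} applies.

\emph{Case 3: $C\subset A$ and $r\le1$.} Now $C$ has a parent in $A$. Put $J_n=|y_{n-1}|$, so that $J_{n+1}/J_n\to s>1$. By \eqref{eq:condmean}, $\E[|x_n|\mid\G]=O(J_n)$. Since $J_n$ is lacunary and $\G$-measurable,
\[
\sum_n|x_n|\,g(J_n)/J_n<\infty\quad\text{almost surely.}
\]
Choose $L$ with $B^L$ strictly positive, taking $L=0$ for the zero block. Each of the $J_{n-L}$ particles entering $C$ in generation $n-L$ has a descendant of a given type $p\in C$ in generation $n$ with probability bounded below. The binomial tail bound and Borel--Cantelli give $Z_n(p)\ge J_n/\kappa$ for large $n$. The two monotonicity properties of $g$ now yield $g(Z_n(p))\le\kappa Z_n(p)g(J_n)/J_n$, which is summable. So again $\hat M_n^C\to B$, and Lemma \ref{lem:ratio}(b) applies.

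For general $d$, apply this to the process $(Z_{jd})$. Then \eqref{eq:crude} and Lemma \ref{lem:noise} give, for one residue class after another,
\[
Z_{n+1}(q)=\sum_{p\in A_n,\ M(p,q)>0}Z_n(p)\big(M(p,q)+o(1)\big)+O(n^\kappa).
\]
A finite sum of positive sequences with ratio limits has the largest of them as its ratio limit, so the claim for $Z_n$ follows. Finally $c_n\to\infty$ on $A_n$, so the rows of $M[c_n]$ indexed by $A_n$ converge to those of $M$. Lemma \ref{lem:ratio}, applied class by class to $(c_{jd})$, gives the claim for $c_n$ in the same way.
\end{proof}

\subsection{Products of Matrices}

\begin{proof}[Proof of Lemma \ref{lem:products}]
Small sequences form a vector space containing the absolutely summable ones. By Abel summation it is closed under multiplication by sequences of bounded variation. A product of two small sequences is absolutely summable. Hence the products of $d$ consecutive factors, starting at multiples of $d$, satisfy the hypotheses with $M^d$ in place of $M$. Each of the fewer than $2d$ leftover factors is entrywise $1+o(1)$ times its counterpart. So we may take $d=1$.

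Expand an entry of the product as a sum over paths of types. Group the paths by the times and the edges at which they change class. The weight of a group is a product of fewer than $Q$ single entries and at most $Q$ entries of products of diagonal blocks. All terms are nonnegative and all time indices are at least $k$. It therefore suffices to treat a single primitive block $B$.

Let $r_n,u_n,v_n$ be the Perron root and the right and left Perron vectors of $B_n$, with $|v_n|=v_nu_n=1$. Near $B$ they are smooth functions of the matrix, and they converge to $r,u,v$. Let $P_n$ have first column $u_n$, and as other columns the images of a fixed basis of $\ker v$ under $I-u_nv_n$. For large $n$ the matrices $P_n^{\pm1}$ have bounded variation, the first row of $P_n^{-1}$ is $v_n$, and
\[
r_n^{-1}P_n^{-1}\tilde B_nP_{n+1}=\begin{pmatrix}1&0\\0&D_n\end{pmatrix}+F_n .
\]
Here $D_n$ converges to a matrix of spectral radius less than $1$, and
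\[
F_n=r_n^{-1}P_n^{-1}(\tilde B_n-B_n)P_n+O(\|P_{n+1}-P_n\|)
\]
is small. Choose a norm in which the $D_n$ contract by a factor $\theta<1$ for large $n$.

Fix $p$ and a large $k$. With $e_p$ the $p$th unit vector, define a scalar $s_n$ and a vector $z_n$ by
\[
e_p\tilde B_k\cdots\tilde B_{n-1}P_n=r_k\cdots r_{n-1}\,s_n\,(1,z_n),\qquad n\ge k .
\]
The vector $e_p\tilde B_k\cdots\tilde B_{n-1}$ is nonnegative and nonzero, and $u_n$ is bounded below. So $s_n>0$ and $\|z_n\|\le\kappa$. Multiplying by the next factor gives
\[
\log\frac{s_{n+1}}{s_n}=F_n(1,1)+O\big(\|z_n\|\,\|F_n\|+\|F_n\|^2\big),\qquad
\|z_{n+1}\|\le\theta\|z_n\|+\kappa\|F_n\| .
\]
The second relation shows that $\sum_{n\ge k}\|z_n\|^2\le\kappa$ uniformly in $k$, and that $z_n\to0$ as $\min(k,n-k)\to\infty$. By the first relation and Cauchy--Schwarz, $s_n/s_k\to1$ as $k\to\infty$, uniformly in $n\ge k$. Since $s_k=u_k(p)$,
\begin{equation}\label{eq:prim}
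(\tilde B_k\cdots\tilde B_{n-1})(p,q)=\big(u(p)v(q)+o(1)\big)\,r_k\cdots r_{n-1}
\quad\text{as }\min(k,n-k)\to\infty .
\end{equation}
The same formula holds for $B_k\cdots B_{n-1}$, by taking $\tilde B_n=B_n$. For bounded $n-k$ the claim follows by comparing the factors one at a time.
\end{proof}

\subsection{The Seneta--Heyde Norming}

Write $M_n=M[c_n]$, viewed as an $A_n\times A_{n+1}$ matrix, and $\Pi_{k,n}=M_k\cdots M_{n-1}$. Since $c_n\ge1$ on $A_n$, these matrices are positive exactly where $M$ is, and their positive entries are bounded away from $0$.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We argue pathwise on $\Omega_A$ and restrict $Z_n$ to $A_n$.

\emph{Step 1: comparison up to a time shift.} By Lemma \ref{lem:rates} and \eqref{eq:crude}, particles outside $A_n$ have polynomially many children. So $Z_{n+1}=Z_n\tilde M_n$ for large $n$, where $\tilde M_n$ is $\hat M_n$ with each column multiplied by $1+O(\lambda^{-n})$. Along each residue class, the coordinates of $Z_n$ are lacunary and eventually increasing. Hence $M[Z_n]$ has bounded variation there, and $\tilde M_n-M[Z_n]$ is small by Lemma \ref{lem:noise}.

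By Lemma \ref{lem:products} we can fix a multiple $k$ of $d$ such that $Z_k\ge2c_0$ and
\[
w_n:=Z_kM[Z_k]\cdots M[Z_{n-1}]\quad\text{satisfies}\quad w_n/2\le Z_n\le2w_n\quad(n\ge k).
\]
The maps $x\mapsto M[x]$ and $\Phi(x)=xM[x]$ are increasing, and $w_{n+1}=w_nM[Z_n]$. Therefore
\[
2w_{n+1}\le\Phi(2w_n),\qquad w_{n+1}/2\ge\Phi(w_n/2).
\]
Choose a multiple $l$ of $d$ with $2Z_k\le c_{k+l}$. Induction on $n$ gives
\[
c_{n-k}\le w_n/2\le Z_n\le2w_n\le c_{n+l}\qquad(n\ge k).
\]

\emph{Step 2: linearization.} For large $n$, both $M[Z_n]$ and $M_n$ lie between $M_{n-k}$ and $M_{n+l}$. The bounded sequence $M_n$ is eventually increasing along each residue class. By telescoping, $\sum_n\|M[Z_n]-M_n\|<\infty$. So $\tilde M_n-M_n$ is small along each residue class, and Lemma \ref{lem:products} gives, coordinatewise,
\begin{equation}\label{eq:linear}
Z_n=(1+o(1))\,Z_k\Pi_{k,n}\qquad(k\to\infty,\text{ uniformly in }n\ge k).
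\end{equation}
Since $c_n=c_k\Pi_{k,n}$, it follows that $Z_n(q)\asymp c_n(q)$ for $q\in A_n$.

\emph{Step 3: the random factors.} By \eqref{eq:linear} with $n=k+1$, the conclusion of the theorem passes from time $n$ to time $n+1$ if we set
\[
\pi_{n+1}(q,\cdot)=\sum_p\frac{c_n(p)M_n(p,q)}{c_{n+1}(q)}\,\pi_n(p,\cdot).
\]
So it suffices to consider multiples of $d$. To lighten the notation take $d=1$; in general, replace $M_j$ by $\Pi_{jd,(j+1)d}$.

For a class $C\subset A$ and a sequence $x=(x_j)$, put $y_j(x)=\sum_{p\in A\setminus C}x_j(p)M_j(p,\cdot)^C$. Then
\begin{equation}\label{eq:duhamel}
c_n^C=c_k^C\Pi^C_{k,n}+\sum_{j=k}^{n-1}y_j(c)\Pi^C_{j+1,n}.
\end{equation}
The same identity holds for the sequence $(Z_k\Pi_{k,j})_{j\ge k}$. So by \eqref{eq:linear} it holds for $Z$, up to a factor tending to $1$ as $k\to\infty$, uniformly in $n$.

Because the block is primitive or $1\times1$, the row sums of $\Pi^C_{j,n}$ are uniformly comparable. Thus $|x\Pi^C_{j,n}|\asymp|x|\,\|\Pi^C_{j,n}\|$ for $x\ge0$. Put $t_j=|y_j(c)|/|c^C_{j+1}|$. Since $c_k^C\Pi^C_{k,n}\le c^C_{j+1}\Pi^C_{j+1,n}\le c_n^C$ for $k\le j<n$,
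\begin{equation}\label{eq:tj}
\kappa^{-1}t_j\,|c_k^C\Pi^C_{k,n}|\le|y_j(c)\Pi^C_{j+1,n}|\le\kappa t_j\,|c_n^C| .
\end{equation}
Also $c_n(q)\asymp|c_n^C|$ for $q\in C$, by Lemma \ref{lem:ratio}. Call $C$ a \emph{source} if $\sum t_j<\infty$, and let $\mathcal S$ be the family of sources. Every class of $A$ without a parent in $A$ is a source.

Let $C$ be a source. Then $t_j\to0$, so Lemma \ref{lem:ratio}(a) applies to $c_n^C$ and, as $Z\asymp c$, to $Z_n^C$. Thus $C$ is supercritical, and both vectors have the same limiting direction. Hence $Z_k^C=(\omega_k+o(1))c_k^C$, where $\omega_k=|Z_k^C|/|c_k^C|$ is bounded away from $0$ and $\infty$. By \eqref{eq:tj}, the sum in \eqref{eq:duhamel} is $O(|c_n^C|\sum_{j\ge k}t_j)$, both for $c$ and for $Z$. So $\sup_{n\ge k}|\omega_n-\omega_k|\to0$. Put $W_C=\lim\omega_n$, and let $\pi_n(q,\cdot)$ be the unit mass at $C$ for $q\in C$.

Now let $C$ not be a source. Summing the lower bound in \eqref{eq:tj} over $j$ shows that $\|\Pi^C_{k,n}\|=o(|c_n^C|)$ for each fixed $k$. Letting $n\to\infty$ and then $k\to\infty$ in \eqref{eq:duhamel}, we obtain
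\begin{equation}\label{eq:toeplitz}
x_n^C=\sum_{j<n}y_j(x)\Pi^C_{j+1,n}+o(|c_n^C|)\qquad\text{for }x=c\text{ and }x=Z .
\end{equation}
Moreover $\sum_{j<n}|y_j(c)|\,\|\Pi^C_{j+1,n}\|\le\kappa|c_n^C|$. So changing $y_j(x)$ by $o(|y_j(c)|)$ does not affect \eqref{eq:toeplitz}.

Assume inductively that the theorem holds for the parents of $C$ in $A$. For $q\in C$, let $\pi_n(q,\cdot)$ be the average of the vectors $\pi_j(p,\cdot)$, over $j<n$ and these parents $p$, with weights proportional to $c_j(p)\big(M_j(p,\cdot)^C\Pi^C_{j+1,n}\big)(q)$. The total weight is asymptotic to $c_n(q)$, by \eqref{eq:toeplitz} for $c$. Then \eqref{eq:toeplitz} for $Z$ is the theorem for $q$.
\end{proof}

\subsection{One Large Jump and the Weak Limit}

Lemma \ref{lem:rates} and Theorem \ref{thm:growth} give, for active $p$ and on $\Omega_A$,
\begin{equation}\label{eq:T}
T_k(p)\le\kappa\lambda^{k-n}T_n(p)\ \ (k\le n),\qquad Z_n(p)\le UT_{n+d}(p),\qquad T_{n+d}(p)\le\kappa T_n(p)\ \ (n\ge d).
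\end{equation}
By regular variation, $\sum_{p\in H}T_n(p)\bar F_p(b_n)\to1$. Together with (D2), this shows that $T_n(p)\bar F_p(\eps b_n)$ is bounded for each active $p$ and each $\eps>0$.

Let $\alpha=\max_{p\in H}\alpha_p$, and choose $L$ with $T_{n+L}(p)\ge2^{\alpha+1}T_n(p)$ for $p\in H$ and large $n$. Then $\sum_{p\in H}T_{n+L}(p)\bar F_p(2b_n)>1$ for large $n$, so $b_{n+L}\ge2b_n$. Thus
\begin{equation}\label{eq:b}
b_k\le\kappa\lambda^{k-n}b_n\qquad(k\le n).
\end{equation}
We also use a standard inequality. For finitely many events $G_k\in\F_{k+1}$,
\begin{equation}\label{eq:comp}
\prob\Big(\bigcup_kG_k,\ \sum_k\prob(G_k\mid\F_k)\le\delta\Big)\le\delta .
\end{equation}
It follows by stopping just before the sum exceeds $\delta$.

\begin{proof}[Proof of Lemma \ref{lem:early}]
Put $j(k)=\lceil(n+k)/2\rceil$. By \eqref{eq:b}, $\sum_{k<n-K}b_{j(k)}\le\kappa\lambda^{-K/2}b_n$, which is at most $\eta b_n$ for large $K$. Next,
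\[
\sum_{k<n-K}\prob(X_k^*>b_{j(k)}\mid\F_k)\le\sum_{k<n-K}\sum_pZ_k(p)\bar F_p(b_{j(k)}).
\]
For active $p$ the summand is at most $UT_{k+d}(p)/T_{j(k)}(p)\le U\lambda^{(k-n)/2}$, by \eqref{eq:T}. The inactive types contribute at most $Un^\kappa\max_p\bar F_p(b_{\lceil n/2\rceil})$, the maximum being over inactive $p$. This tends to $0$ by (D3) and \eqref{eq:b}. So on $\Omega_A$ the sum is at most $U\lambda^{-K/2}+o(1)$. Apply \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:late}]
Let $\Xi_{n,m}=\sum_{|u|=n-m}\delta_{(X_u/b_n,\sigma_u)}$ and let $g_m\in C_c^+$. By (D1)--(D3) and \eqref{eq:V}, almost surely on $\Omega_A$,
\[
\E\big[e^{-\Xi_{n,m}(g_m)}\mid\F_{n-m-1}\big]
=\prod_p\Big(\E\,e^{-(\Sc_{1/b_n}\Lp_p)(g_m)}\Big)^{Z_{n-m-1}(p)}
\to e^{-\sum_{p\in H}V_{p,m}\psi_p(g_m)} .
\]
Let $Y$ be bounded, $\F_\infty$-measurable and zero off $\Omega_A$. We claim that
\begin{equation}\label{eq:Xi}
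\E\Big[Ye^{-\sum_{m<K}\Xi_{n,m}(g_m)}\Big]\to\E\Big[Ye^{-\sum_{m<K}\sum_{p\in H}V_{p,m}\psi_p(g_m)}\Big].
\end{equation}
Replace $Y$ by $\E[Y\mid\F_{n-1}]$, condition on $\F_{n-1}$, and restore $Y$. By martingale convergence the error is $o(1)$. By bounded convergence, the factor with $m=0$ may now be replaced by its limit, which we absorb into $Y$. Repeating this for $m=1,\dots,K-1$ proves \eqref{eq:Xi}.

Take $g_m=tg$ with $g\ge1$ on $\{|x|\ge\eps\}$. Since $\psi_p(tg)\to0$ as $t\downarrow0$, the number of $\eps$-large particles is tight on $\Omega_A$. For fixed $J$, the first $J$ of them in generation $k$, in a fixed order, are determined by $\F_k$. So their subtrees are fresh copies of the walk. The largest displacement in the first $K$ generations of such a copy is finite, and its law depends only on the initial type. Letting $n\to\infty$ and then $J\to\infty$, we conclude that
\begin{equation}\label{eq:fresh}
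\max\big\{|X_w|:\ |w|\le n,\ w\text{ is a strict descendant of an $\eps$-large particle}\big\}\big/b_n\to0
\end{equation}
in probability on $\Omega_A$. This proves the second claim.

Now let $f\in C_c^+$, and choose $\eps$ so that $f$ vanishes for $|x|\le\eps$. Reveal $\F_{n-K}$. Then explore the tree up to generation $n$, without revealing the reproduction of any $\eps$-large particle that is met. Call these particles frozen, and let $\G_n$ be the revealed information. Given $\G_n$, the frozen particles start independent walks. If $N'$ is the part of $N_{n,K}(f)$ in which $u$ is frozen, then
\[
\E[e^{-N'}\mid\G_n]=\exp\Big\{-\sum_{u\text{ frozen}}f_{n-|u|}(X_u/b_n,\sigma_u)\Big\}.
\]
With probability tending to one on $\Omega_A$, every $\eps$-large particle is frozen. Then $N'=N_{n,K}(f)$, and the sum in the exponent equals $\sum_{m<K}\Xi_{n,m}(f_m)$. Approximating $Y$ by $\E[Y\mid\F_{n-K}]$, we obtain
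\[
\E\big[Ye^{-N_{n,K}(f)}\big]=\E\big[Ye^{-\sum_{m<K}\Xi_{n,m}(f_m)}\big]+o(1).
\]
Now apply \eqref{eq:Xi} and compare with \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:left}]
Fix $k$. The \emph{entrants} are the particles of generation $k$ with type in $A_k$, and the particles of generations $j>k$ whose type is in $A_j$ but whose parent's type is not in $A_{j-1}$. Let $I_j$ count the entrants of generation $j$ by type, and put $\iota_j=\max_{p\in A_j}I_j(p)/c_j(p)$. Let $\G$ be generated by $\F_k$ and the reproduction of all particles, of any generation $j$, with type outside $A_j$. Given $\G$, the entrants start independent walks.

Call a particle of type $p\in A_j$ in generation $j\ge k$ \emph{wild} if it has more than $c_j(p)$ children of some type. Delete the strict descendants of wild particles. Given $\G$, the mean number of remaining descendants in generation $n$ of the entrants of generation $j$ is at most $I_j\Pi_{j,n}\le\iota_jc_n$.

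Let $G(x)$ be the maximum over active $p$ of the left side of \eqref{eq:left}. Among the remaining descendants of generation $k$, consider those whose line has a step below $-x$ after time $k$. Their conditional mean number is at most $\kappa nG(x)\iota_kc_n$. Indeed, in the expansion over paths one factor $M_i(p,p')>0$ is replaced by at most $G(x)\le\kappa G(x)M_i(p,p')$. For $x=\theta^n/(2n)$ we have $nG(x)\to0$. For large $n$, the other descendants of generation $k$ have $S_v^-\le\theta^n$.

On $\Omega_A$ the $I_j$ with $j>k$ are polynomially bounded, so $\sum_{j>k}\iota_j\to0$ as $k\to\infty$. Also, on $\Omega_A$,
\[
\sum_{j:\,p\in A_j}Z_j(p)\prob(\xi_{pq}>c_j(p))\le U\sum_jg(c_j(p))<\infty .
\]
So the probability that $\Omega_A$ occurs and some particle is wild tends to $0$ as $k\to\infty$. Apply Markov's inequality given $\G$, and let $n\to\infty$ and then $k\to\infty$.
\end{proof}

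\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Put
\[
\gamma_n(C,p,m)=c_{n-1-m}(p)\,\bar F_p(b_n)\,\pi_{n-1-m}(p,C),
\]
with value $0$ if $m\ge n$ or $p\notin A_{n-1-m}$. By \eqref{eq:T} these numbers are at most $\kappa\lambda^{-m}$, and their total sum tends to $1$. Extract a subsequence along which all of them converge, and apply Theorem \ref{thm:growth}. When $p\notin A_{n-1-m}$, the left side of \eqref{eq:V} is $O(n^\kappa/T_n(p))$, which tends to $0$.

(ii) By \eqref{eq:T}, $V_{p,m}\le U\lambda^{-m}$, so $N_*$ is a Radon point measure. Let $f\in C_c^+$ vanish for $|x|\le2\delta$, and let $\omega$ be its modulus of continuity on $\R$. Choose $g\in C_c^+$ with $g\ge1$ on $\{|x|\ge\delta\}$. Fix $\eta<\delta/2$ and put $\eps=\eta/K$. Consider the event that $\sum_{k<n-K}X_k^*\le\eta b_n$ and that no line contains two $\eps$-large particles.

Let $|v|=n$. If no $u\preceq v$ is $\delta$-large, then $|S_v|\le(\delta+2\eta)b_n$, and $v$ contributes to neither $N_n(f)$ nor $N_{n,K}(f)$. Otherwise there is exactly one such $u$. In that case $|S_v-X_u|\le2\eta b_n$, and no other ancestor of $v$ contributes to $N_{n,K}(f)$. Hence on this event
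\[
|N_n(f)-N_{n,K}(f)|\le\omega(2\eta)\,N_{n,K}(g).
\]
By Lemma \ref{lem:late}, the limit in law of $N_{n,K}(g)$ is stochastically bounded by $N_*(g)<\infty$, for every $K$. Let $n\to\infty$, then $K\to\infty$, then $\eta\to0$. Lemmas \ref{lem:early} and \ref{lem:late} give the claim.

(iii) Parts (i) and (ii) apply to the positions $S_v^+$, and $S_v=S_v^+-S_v^-\le S_v^+$. The number of $v$ in generation $n$ with $S_v^+>\delta b_n$ is tight. By uniform continuity of the test function, it suffices to show that the maximum of $S_v^-/b_n$ over these $v$ tends to $0$ in probability on $\Omega_A$.

Put $\eps=\delta/(2K)$. By Lemma \ref{lem:early} for the positive parts, if $K$ is large then with high probability each such $v$ has a late $u\preceq v$ with $X_u>\eps b_n$. The argument for \eqref{eq:fresh} shows that the steps after $u$, of either sign, are $o(b_n)$ in probability. It remains to bound $S_w^-$ for the parent $w$ of $u$. Choose $\theta>1$ with $\theta^n=o(b_n)$. By Lemmas \ref{lem:rates} and \ref{lem:left}, \eqref{eq:T} and (D3),
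\[
\sum_{k=n-K}^{n-1}\sum_p\#\{w:|w|=k,\ \sigma_w=p,\ S_w^->\theta^k\}\,\bar F_p(\eps b_n)\to0
\]
in probability on $\Omega_A$. By \eqref{eq:comp}, with probability tending to one no particle counted here has a child with displacement above $\eps b_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
By homogeneity $N_*$ has almost surely no atom at $x$. So the probability that $N_n$ has no atom in $(x,\infty]$ converges to the same probability for $N_*$, and this is the stated expression. If $d=1$, Lemma \ref{lem:rates} gives $Z_{n+1}(p)/Z_n(p)\to\rho_p$ and $T_n(p)=\rho_p^{n+o(n)}$. Since $\bar F_p(x)=x^{-\alpha_p+o(1)}$, the other claims follow.
\end{proof}

\subsection{Convergence Along the Whole Sequence}

The next lemma does not involve the displacements.

\begin{lemma}\label{lem:chain}
Let $d=1$ and $\emptyset\ne H\subset A$. Suppose that the dominant classes are totally ordered, and let $D$ be the last one. There are constants $v(p)\ge0$, not all zero on $H$, and a random $W\in(0,\infty)$ such that, for every $p\in A$ leading to $H$ and almost surely on $\Omega_A$,
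\[
c_n(p)/|c_n^D|\to v(p),\qquad Z_n(p)/|c_n^D|\to v(p)W .
\]
Here $v(p)>0$ exactly when $D$ leads to $p$.
\end{lemma}

\begin{proof}
List the dominant classes in order as $D_1,\dots,D_h=D$. Types with $\rho_p<\rho$ are exponentially smaller than $\rho^n$ and can be ignored. For the other types $p\in A$ leading to $H$, let $i(p)$ be the largest $i$ such that $D_i$ leads to $p$. We show by induction over classes that
\begin{itemize}
\item $c_n(p)/|c_n^{D_{i(p)}}|$ has a limit in $(0,\infty)$;
\item $Z_n(p)/c_n(p)$ has a limit $W_{(i(p))}\in(0,\infty)$ that depends only on $i(p)$;
\item $|c_n^{D_{i-1}}|=o(|c_n^{D_i}|)$ for $2\le i\le h$.
\end{itemize}
These statements imply the lemma with $W=W_{(h)}$.

The parents of $D_1$ in $A$ have smaller rates, so $D_1$ is a source and the statements hold for it. For any other class $C$ under consideration, let $i'$ be the largest value of $i(p)$ among its parents. By the induction hypothesis, $y_n(c)/|c_n^{D_{i'}}|$ converges to a nonzero vector, and $y_n(Z)=W_{(i')}y_n(c)+o(|y_n(c)|)$. By \eqref{eq:toeplitz}, $Z_n(p)/c_n(p)\to W_{(i')}$ on $C$ unless $C$ is a source.

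Suppose $C$ is not dominant. Then $i(p)=i'$ on $C$. Lemma \ref{lem:ratio}(b), with $s=\rho$ larger than the root of $C$, gives the first statement and shows that $C$ is not a source.

Suppose $C=D_i$. Then $i'=i-1$ by the total order. Lemma \ref{lem:ratio}(b), with $s$ equal to the root, gives the first and third statements. The second holds with $W_{(i)}=W_C$ if $C$ is a source, and with $W_{(i)}=W_{(i-1)}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(a)]
By Lemma \ref{lem:chain}, $T_n(p)/|c_n^D|\to v(p)/(\rho-1)$ for $p\in H$. The tails are proportional and $\sum_{p\in H}T_n(p)\bar F_p(b_n)\to1$. So $c_n(p)\bar F_p(b_n)\to\gamma_p$ with $\sum_p\gamma_p=\rho-1$. Hence \eqref{eq:V} holds with $V_{p,m}=\gamma_p\rho^{-m-1}W$.

Define a decoration as follows. Choose $(p,m)$ with probability $\gamma_p\rho^{-m-1}$, take the random measure $\Theta$ associated with $\Lambda_p$, and replace its atoms as in the definition of $N_*$. Then $N_*$ is a Poisson process of intensity $Wm_\alpha$ with i.i.d.\ copies of this scale-decoration. Multiplying $m_\alpha$ by $W$ amounts to scaling by $W^{1/\alpha}$.
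\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(b)]
Put $H=H'\cap A$. With the given initial population, types outside $A$ never appear. The event $\Omega_A$ is the event that both $C$ and $C'$ survive, so it has positive probability. Both classes are sources, because they have no parent in $A$. As in Remark \ref{rem:source}, Assumptions \ref{ass:D} hold with proportional tails of some index $-\alpha$.

\emph{Step 1: the offspring laws.} Let $C_j=C$ for odd $j$ and $C_j=C'$ for even $j$. Fix $\delta>0$ with $(1-\delta)\rho>1$. Put $\theta_0(p)=0$ and, for $j\ge1$,
\[
\theta_j(p)=\begin{cases}1-\delta4^{-j}/2,&p\in C_j,\\ 1-\delta4^{-j},&p\notin C_j.\end{cases}
\]
Then $\theta_j(p)$ increases to $1$. For integers $1=k_1<k_2<\cdots$ to be chosen, let $\xi_{pq}=\sum_jk_jP_{pqj}$. Here the $P_{pqj}$ are independent Poisson variables with means $(\theta_j(p)-\theta_{j-1}(p))M(p,q)/k_j$. The mean matrix is $M$.

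Let $Z^{(j)}$ be the subprocess that uses only the first $j$ terms. Its mean matrix is $(\theta_j(p)M(p,q))$, and $C_j$ is its only dominant class. By Lemma \ref{lem:chain} there are constants $v_j(p)\ge0$ with $v_j^*=\max_{p\in H}v_j(p)>0$ and the following property. For all large $n$, outside an event of probability $2^{-j}$, if $Z_n^{(j)}$ occupies both $C$ and $C'$, then
\begin{equation}\label{eq:stage}
\max_{p\in H}\bigg|\frac{Z^{(j)}_n(p)}{|(Z_n^{(j)})^{C_j}|}-v_j(p)\bigg|\le\frac{v_j^*}{j},\qquad
\frac{|(Z_n^{(j)})^{C_{j+1}}|}{|(Z_n^{(j)})^{C_j}|}\le\frac1j .
\end{equation}
Given $k_1,\dots,k_j$, fix such a time $n_j>n_{j-1}$. A given particle uses a term beyond the $j$th with probability at most $\kappa/k_{j+1}$. So we can choose $k_{j+1}$ so large that $Z=Z^{(j)}$ up to time $n_j$ with probability at least $1-2^{-j}$. By Borel--Cantelli, almost surely on $\Omega_A$, the process $Z$ itself satisfies \eqref{eq:stage} at $n=n_j$ for all large $j$.

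\emph{Step 2: two limit laws.} Take a subsequence of the $n_j$ with $j$ odd along which \eqref{eq:V} holds. Since $|Z_n^C|/|c_n^C|\to W_C$ and the tails are proportional, \eqref{eq:stage} shows that each $V_{p,m}$ is a deterministic multiple of $W_C$. By Corollary \ref{cor:max}, along this subsequence $R_n/b_n$ has the limiting distribution function
\[
x\mapsto\E[\exp(-\beta W_Cx^{-\alpha})\mid\Omega_A]
\]
for some $\beta>0$. Along a subsequence with $j$ even, the same holds with $W_{C'}$.

Suppose that $R_n/a_n$ had a finite limit in law other than $0$. Then $a_n/b_n$ would stay in a compact subset of $(0,\infty)$ along both subsequences, and the two limit laws would differ only by a scale factor. By uniqueness of Laplace transforms, $W_C$ would have the law of a constant multiple of $W_{C'}$ under $\prob(\cdot\mid\Omega_A)$.

\emph{Step 3: the law of $W_C$ determines the order of $|c_n^C|$.} This relation goes back to Seneta \cite{Se} for one type. Under $\prob_p$ with $p\in C$, the limit $W=\lim|Z_n^C|/|c_n^C|$ exists, is finite, and is positive exactly when $C$ survives. To see this, add an independent particle in $C'$ and apply Theorem \ref{thm:growth}, noting that $c_n$ does not depend on the initial population.

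Let $\varphi_p(s)=\E_p\,e^{-sW}$. Since $|c_{n+1}^C|/|c_n^C|\to\rho$, the branching property gives $W=\rho^{-n}\sum_vW_v$. The sum is over the particles of generation $n$ with type in $C$, and $W_v$ is the limit for the subtree of $v$. Hence
\[
\prod_{p\in C}\varphi_p(\rho^{-n})^{Z_n(p)}=\E[e^{-W}\mid\F_n]\to e^{-W}.
\]
Taking logarithms on the survival event gives $\sum_{p\in C}(1-\varphi_p(\rho^{-n}))\asymp1/|c_n^C|$. The same decomposition at a fixed time $L$, with primitivity and concavity, gives
\[
1-\varphi_p(s)\ge\kappa^{-1}(1-\varphi_{p'}(\rho^{-L}s))\ge\kappa^{-1}\rho^{-L}(1-\varphi_{p'}(s))\qquad(p,p'\in C).
\]
The two initial particles reproduce independently, so
\[
\E[1-\exp(-\rho^{-n}W_C)\mid\Omega_A]\asymp1/|c_n^C| .
\]
The same holds for $C'$. By concavity again, the conclusion of Step 2 would force $|c_n^C|\asymp|c_n^{C'}|$. This contradicts the second inequality in \eqref{eq:stage}.
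\end{proof}

\subsection{The Kesten--Stigum Scale}

\begin{proof}[Proof of Theorem \ref{thm:KS}]
Write $\rho=\rho_q$, $h=h_q$ and $\chi=\chi_q$. By Theorem \ref{thm:growth} we may replace $Z_n(q)$ by $c_n(q)$. This is $a$ times the total weight $\prod_jM_j(p_j,p_{j+1})$ of the paths $p_0\in A,\ p_1,\dots,p_n=q$.

Let $C\subset A$ be a class of root $\rho$ leading to $q$, with block $B$ and left Perron vector $v$. Let $r_j$ and $u_j$ be the root and right Perron vector of $M_j^C$. From $(\rho-r_j)\,vu_j=v(B-M_j^C)u_j$ we get $\rho-r_j\asymp\|B-M_j^C\|$. Fix $1<\lambda_-<\rho<\lambda_+$. By Lemma \ref{lem:rates}, $\lambda_-^j\le c_j\le\lambda_+^j$ on $C$ for large $j$. Hence \eqref{eq:prim} gives, for all $k\le n$,
\begin{equation}\label{eq:damp}
\kappa^{-1}e^{-\kappa\sum_{j=k}^{n-1}\eps_C(\lambda_-^j)}B^{n-k}\le\Pi^C_{k,n}\le\kappa\, e^{-\kappa^{-1}\sum_{j=k}^{n-1}\eps_C(\lambda_+^j)}B^{n-k}.
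\end{equation}
Bounded values of $k$ or of $n-k$ affect only the constant. For any $\lambda>1$, the series $\sum_j\eps_C(\lambda^j)$ converges exactly when the $L\log L$ condition holds within $C$.

Group the paths by the classes $C_1,\dots,C_j$ of root $\rho$ that they visit, the numbers $t_1,\dots,t_j$ of steps spent in them, and the lengths of the gaps before, between and after these visits. Let $\ell$ be the total length of the gaps. All other classes on such paths have smaller roots. So even with $M$ in place of the $M_i$, a group has weight at most $\kappa\rho^n\lambda^{-\ell}$. Summing over groups gives $c_n(q)=O(n^{h-1}\rho^n)$. Likewise, for fixed $\delta>0$ and $L$, the groups with $j<h$, or $\ell>L$, or some $t_i<\delta n$ have total weight at most
\begin{equation}\label{eq:rest}
\kappa\big(\delta+L^{-1}+o(1)\big)\,n^{h-1}\rho^n .
\end{equation}

Suppose $\chi(x)=O(1/\log x)$. Choose a chain attaining $\chi(\lambda_-^{n/2})$. Consider the paths that start in $C_1$, stay there at least until time $n/2$, and use fixed routes from each class to the next and from $C_h$ to $q$. There are at least $n^{h-1}/\kappa$ choices of $t_1,\dots,t_h$ for which the relevant powers of all the blocks are strictly positive. By \eqref{eq:damp}, each choice has weight at least
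\[
\kappa^{-1}\rho^n\exp\big(-\kappa n\chi(\lambda_-^{n/2})\big)\ge\rho^n/\kappa' .
\]
Thus $c_n(q)\asymp n^{h-1}\rho^n$.

Suppose instead that $\chi(x)\ne O(1/\log x)$. Since $\chi$ is nonincreasing, $n\chi(\lambda_+^n)\to\infty$ along a subsequence. Consider a group not counted in \eqref{eq:rest}. If $C_1$ fails the $L\log L$ condition, note that the paths stay in $C_1$ from time $L$ to time $\delta n$. By \eqref{eq:damp} the bound on the weight is then multiplied by
\[
\kappa\exp\Big(-\kappa^{-1}\sum_{L\le i<\delta n-1}\eps_{C_1}(\lambda_+^i)\Big)\to0 .
\]
Otherwise some $i\ge2$ has $\eps_{C_i}(\lambda_+^n)\ge\chi(\lambda_+^n)$. The bound is then multiplied by $\kappa\exp(-\delta n\chi(\lambda_+^n)/\kappa)$, which tends to $0$ along the subsequence. Hence
\[
\liminf_n\frac{c_n(q)}{n^{h-1}\rho^n}\le\kappa(\delta+L^{-1}).
\]
Let $\delta\to0$ and $L\to\infty$.
\end{proof}

\begin{thebibliography}{99}
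\bibitem{AH} S. Asmussen and H. Hering. \emph{Branching Processes}. Birkh\"auser, 1983.
\bibitem{BL} Z. Benzaid and D. A. Lutz. Asymptotic representation of solutions of perturbed systems of linear difference equations. \emph{Stud. Appl. Math.} 77 (1987), 195--221.
\bibitem{BHR1} A. Bhattacharya, R. S. Hazra and P. Roy. Point process convergence for branching random walks with regularly varying steps. arXiv:1411.5646.
\bibitem{BHR2} A. Bhattacharya, R. S. Hazra and P. Roy. Branching random walks, stable point processes and regular variation. arXiv:1601.01656.
\bibitem{BMPR} A. Bhattacharya, K. Maulik, Z. Palmowski and P. Roy. Extremes of multi-type branching random walks: heaviest tail wins. arXiv:1612.00692.
\bibitem{BP} A. Bhattacharya and Z. Palmowski. Extreme positions of regularly varying branching random walk in random and time-inhomogeneous environment. arXiv:2101.05369.
\bibitem{Bi} J. D. Biggins. Spreading speeds in reducible multitype branching random walk. arXiv:1003.4716.
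\bibitem{Du} R. Durrett. Maxima of branching random walks. \emph{Z. Wahrsch. Verw. Gebiete} 62 (1983), 165--170.
\bibitem{Ha} T. E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.
\bibitem{He} C. C. Heyde. Extension of a result of Seneta for the super-critical Galton--Watson process. \emph{Ann. Math. Statist.} 41 (1970), 739--742.
\bibitem{Ho} F. M. Hoppe. Supercritical multitype branching processes. \emph{Ann. Probab.} 4 (1976), 393--401.
\bibitem{HL} H. Hult and F. Lindskog. Regular variation for measures on metric spaces. \emph{Publ. Inst. Math. (Beograd)} 80 (2006), 121--140.
\bibitem{KS} H. Kesten and B. P. Stigum. Limit theorems for decomposable multi-dimensional Galton--Watson processes. \emph{J. Math. Anal. Appl.} 17 (1967), 309--338.
\bibitem{Ko} K. Kowalski. Asymptotic behavior of the extremal position in a multi-type branching random walk with heavy-tailed displacements. arXiv:2509.14808.
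\bibitem{RHRS} S. Ray, R. S. Hazra, P. Roy and P. Soulier. Branching random walk with infinite progeny mean: a tale of two tails. arXiv:1909.08948.
\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang. Weak convergence of the extremes of branching L\'evy processes with regularly varying tails. arXiv:2210.06130.
\bibitem{Se} E. Seneta. On recent theorems concerning the supercritical Galton--Watson process. \emph{Ann. Math. Statist.} 39 (1968), 2098--2102.
\end{thebibliography}

\end{document}
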